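\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newenvironment{example}{\par\medskip\noindent\textbf{Example.}\ }{\par\medskip}

\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\vpr}{\mathsf{val}^{\mathsf{pr}}}
\newcommand{\vuni}{\mathsf{val}^{\mathsf{uni}}}
\newcommand{\poly}{\mathrm{poly}}

\title{Approximating the Value of Multi-Environment MDPs:\\ A Short Proof by Coupling}
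\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-environment Markov decision process (MEMDP) is an MDP whose transition
function is a hidden member of a known finite list. Bordais and Raskin proved
that, for parity objectives and a prior on that list, the gap problem for the
value is in $\msf{PSPACE}$ when the transition probabilities are written in
unary, and in $\msf{EXPSPACE}$ when they are written in binary. We give a short
proof of their theorem. Once a state-action pair has been played $N$ times, we
freeze its distribution to the candidate that best fits the $N$ outcomes. The
result is an ordinary finite MDP, and a coupling shows that every strategy has
almost the same value in it as in the MEMDP. The only estimate needed is
Hoeffding's inequality for independent trials. The proof also lowers the bound
for binary probabilities from $\msf{EXPSPACE}$ to $\msf{EXPTIME}$, and both
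bounds carry over to the universal semantics.
\end{abstract}

\section{Introduction}

Multi-environment Markov decision processes (MEMDPs)~\cite{RS14} describe a
controller that sees the state of a system but is unsure of its dynamics. The
model lists finitely many transition functions, called environments. One of them
governs the whole execution, and the controller can learn about it only by
watching the outcomes of its actions. Because the hidden information never
changes, values of MEMDPs can be approximated, which is impossible for general
partially observable MDPs (POMDPs)~\cite{MHC03}.

\paragraph{Prior and universal semantics.}
The \emph{prior} semantics scores a strategy by its average winning probability
under a given distribution on the environments. The \emph{universal} semantics
scores it by its winning probability in the worst environment. In either case,
the \emph{gap problem} is to tell a value of at least $\alpha$ from a value of at
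most $\alpha-\varepsilon$.

The main result of Bordais and Raskin~\cite[Theorem~6]{BR26} places the prior gap
problem for parity objectives in $\msf{PSPACE}$ for unary probabilities and in
$\msf{EXPSPACE}$ for binary ones. Their proof follows the belief about the
environment. It shows that many informative steps are likely to make some
environment implausible. This step adapts Hoeffding's inequality to dependent
log-likelihood ratios, uses a quantitative arithmetic-geometric mean inequality,
and treats separately the transitions that rule out an environment. Their
algorithm then discards implausible environments one at a time, and its error is
bounded by a double induction, on the support of the belief and on the number of
informative steps.

\paragraph{Contributions.}
We estimate the distribution of each state-action pair on its own, instead of
tracking which environments remain plausible.
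\begin{enumerate}
\item \textbf{One finite MDP.} The outcomes of a fixed pair can be drawn before
the play starts, so they are independent trials whatever the strategy does. The
first $N$ of them identify the distribution of the pair \emph{exactly} with high
probability, as there are finitely many candidates. This gives a finite MDP that
approximates the MEMDP for all strategies and all Borel objectives at once
(Theorem~\ref{thm:coupling}). No concentration result for beliefs is needed, no
environment is discarded, and zero probabilities need no separate analysis.
\item \textbf{The prior gap problem.} Solving this MDP layer by layer gives
$\msf{PSPACE}$ for unary probabilities. Writing it down in full gives
$\msf{EXPTIME}$ for binary probabilities (Theorem~\ref{thm:main}). This proves
\cite[Theorem~6]{BR26} and strengthens its binary case.
\item \textbf{The universal gap problem.} The same two bounds follow for the
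universal value (Theorem~\ref{thm:uni}). This last reduction is the one
of~\cite{BR26}, and we include a proof to keep the paper self-contained.
\end{enumerate}
The belief concentration theorem \cite[Theorem~5]{BR26} plays no role here. As it
has its own interest, Appendix~\ref{app} gives it a short independent proof.

\paragraph{Related work.}
Learning the environment by sampling already appears in the work of Raskin and
Sankur on two environments~\cite{RS14}. Chatterjee, Doyen, Raskin and
Sankur~\cite{CDRS25} used sampling and Hoeffding's inequality to solve the
universal gap problem in doubly exponential space. The prior semantics was
studied for discounted payoffs in~\cite{CCKNR20}. Fijalkow et al.~\cite{FGKPV26}
approximate reachability values, in triply exponential time, in a class of POMDPs
that contains MEMDPs with a prior.

Our ingredients come from reinforcement learning. Adding transition counts to the
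state gives the Bayes-adaptive MDP~\cite{Duff02}. Declaring a pair known after
enough visits is the idea behind $E^3$ and R-max~\cite{KS02,BT02}, and counts are
capped in a Bayesian setting in~\cite{RCP07,KN09}. Drawing outcomes in advance is
the reward-stack model of bandit theory~\cite[Section~4.6]{LS20}. The analyses of
those learning algorithms absorb small estimation errors through a horizon, a
discount or a mixing time. A parity objective offers none of these, which is why
we round each estimate to a candidate.

\section{Definitions}

We write $\Dist(X)$ for the set of probability distributions on a finite set $X$.

\paragraph{MDPs and strategies.}
An \emph{MDP} $\msf{M}=(Q,A,\delta)$ has finite non-empty sets of states and
actions and a transition function $\delta\colon Q\times A\to\Dist(Q)$. For a
\emph{step} $t=(q,a,q')$ we put $\delta(t):=\delta(q,a)(q')$, and we say that $t$
\emph{uses the pair} $(q,a)$. A \emph{finite run} $\rho=q_0a_1q_1\cdots a_nq_n$
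has steps $t_i=(q_{i-1},a_i,q_i)$. A \emph{strategy} $\sigma$ maps finite runs to
$\Dist(A)$. Let $\pi_\sigma(\rho):=\prod_{i=1}^n\sigma(q_0a_1\cdots q_{i-1})(a_i)$.
Given an initial state $q_0$, the law $\Prb^\sigma[\msf{M},\cdot]$ of the infinite
run is the unique probability measure under which the run starts with $\rho$ with
probability
\begin{equation}\label{eq:law}
\Prb^\sigma[\msf{M},\rho]=\pi_\sigma(\rho)\cdot\prod_{i=1}^n\delta(t_i).
\end{equation}

\paragraph{Objectives.}
An \emph{objective} is a Borel set $W$ of infinite runs. A \emph{parity objective}
gives each state a priority in $\N$, and accepts a run when the largest priority
occurring infinitely often is even. The \emph{value} $\val_q(\msf{M})$ is the
supremum over strategies of the probability of the objective from $q$.

\paragraph{MEMDPs and their values.}
An \emph{MEMDP} $\Gamma=(Q,A,E,(\delta_e)_{e\in E})$ consists of one MDP
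$\Gamma[e]=(Q,A,\delta_e)$ for each $e$ in a finite non-empty set $E$. We fix
$\Gamma$, an initial state $q_0$ and a parity objective $W$. For a prior
$b\in\Dist(E)$, let
\[
\vpr(b):=\sup_\sigma\sum_{e\in E}b(e)\,\Prb^\sigma[\Gamma[e],W],
\qquad
\vuni:=\sup_\sigma\min_{e\in E}\Prb^\sigma[\Gamma[e],W].
\]
Given $0<\alpha<1$ and $\varepsilon>0$, the \emph{gap problem} for one of these
values requires the answer YES if the value is at least $\alpha$, and NO if it is
at most $\alpha-\varepsilon$. We may assume $\varepsilon\le1$. All input numbers
are fractions, and $b$, $\alpha$ and $\varepsilon$ are always written in binary.
Let $D$ be the largest denominator of a transition probability. Then
\begin{equation}\label{eq:sep}
\text{two distinct transition probabilities differ by at least }\Delta:=D^{-2}.
\end{equation}

\paragraph{Standard facts.}
We rely on two classical results, both also used in~\cite{BR26}.
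\begin{itemize}
\item[(F1)] In a finite MDP with rational probabilities and a parity objective,
optimal strategies exist, and the values of all states are rationals computable
in time polynomial in the binary size of the MDP~\cite{CY95,CJH04,BK08}.
\item[(F2)] In $N$ independent trials, the frequency of an event deviates from its
probability by $x$ or more with probability at most
$2\exp(-2Nx^2)$~\cite{Hoe63}.
\end{itemize}

\section{Quantitative problem}\label{sec:quant}

\subsection{From the MEMDP to a finite MDP}

Fix a prior $b$ and an integer $N\ge1$. We record the first $N$ outcomes of each
pair and then stop learning from that pair.

\begin{definition}[Counts]
A \emph{count} is a map $c\colon Q\times A\times Q\to\N$ such that
$\sum_{q'}c(q,a,q')\le N$ for every pair $(q,a)$. The pair is \emph{full} in $c$
if equality holds, and \emph{open} otherwise. We write $c+t$ for $c$ with its
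entry at $t$ increased by one. With $0^0=1$, the \emph{weight} of $c$ is
\[
w(c):=\sum_{e\in E}b(e)\prod_t\delta_e(t)^{c(t)}.
\]
For a full pair, the \emph{estimate} $\hat\delta_c(q,a)$ is the distribution among
$(\delta_e(q,a))_{e\in E}$ that is closest to $c(q,a,\cdot)/N$ in the maximum
norm, with ties broken by a fixed order on $E$.
\end{definition}

Note that $w(0)=1$, and that $\sum_{q'}w(c+(q,a,q'))=w(c)$ for every open pair
$(q,a)$. So the following defines an MDP.

\begin{definition}[Frozen MDP]
The states of $\G$ are the $(q,c)$ with $q\in Q$ and $w(c)>0$. The initial state
is $(q_0,0)$, and $(q,c)$ has the priority of $q$. For each step $t=(q,a,q')$,
playing $a$ in $(q,c)$ leads
\begin{itemize}
\item to $(q',c+t)$ with probability $w(c+t)/w(c)$, if $(q,a)$ is open in $c$;
\item to $(q',c)$ with probability $\hat\delta_c(t)$, if $(q,a)$ is full in $c$.
\end{itemize}
\end{definition}

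\begin{example}
Take the card game of~\cite{CDRS25,BR26}. A hidden pack is $\{1,1,2\}$ or
$\{1,2,2\}$, with equal prior probability. The controller draws with replacement
for as long as it likes, and wins by naming the duplicated card. After $i$ ones
and $j$ twos, with $i+j\le N$, the weight is $(2^i+2^j)/(2\cdot3^{i+j})$. From
draw $N+1$ on, $\G$ simply deals from the pack favoured by the majority of the
first $N$ draws. These draws no longer change the weight.
\end{example}

Call a step of a run \emph{early} if it is one of the first $N$ steps that use its
pair, and \emph{late} otherwise. The count reached in $\G$ is the tally of the
early steps, so it is determined by the underlying run on $(Q,A)$. We therefore
identify the runs and strategies of $\G$ with those of $\Gamma$.

\begin{theorem}\label{thm:coupling}
For every strategy $\sigma$ and every objective $W$,
\[
\Bigl|\,\sum_{e\in E}b(e)\,\Prb^\sigma[\Gamma[e],W]-\Prb^\sigma[\G,W]\,\Bigr|
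\;\le\;2\,|Q|^2|A|\exp(-N\Delta^2/2).
\]
\end{theorem}

\begin{proof}
We build two plays on one probability space.

\emph{The first play.} Draw $e$ according to $b$. Given $e$, draw for each pair
$(q,a)$ an infinite \emph{deck} of states with law $\delta_e(q,a)$, all cards being
independent. Play $\sigma$, with an independent source of randomness for its
choices. When $a$ is played in $q$ for the $i$-th time, move to the $i$-th card of
the deck of $(q,a)$. The steps of a finite run read distinct cards, so
by~\eqref{eq:law} this play has law $\Prb^\sigma[\Gamma[e],\cdot]$ given $e$.

\emph{The second play.} Compute the estimate of each pair $(q,a)$ from the first
$N$ cards of its deck. If it equals $\delta_e(q,a)$, leave the deck alone.
Otherwise, replace all cards after the $N$-th by fresh independent draws from the
estimate. Play $\sigma$ on these decks, with the same randomness as before.

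Given $e$ and the first $N$ cards of all decks, the later cards are now
independent, and each has the estimate of its deck as its law, whether or not it
was replaced. Consider a finite run $\rho$ whose early steps have tally $c$. Given
$e$, the second play starts with $\rho$ with probability
\[
\pi_\sigma(\rho)\cdot\prod_t\delta_e(t)^{c(t)}\cdot
\prod_{t_i\text{ late}}\hat\delta_c(t_i).
\]
Only the middle factor depends on $e$, and its average under $b$ is $w(c)$. The
result is exactly $\Prb^\sigma[\G,\rho]$, because in $\G$ the probabilities of the
early steps telescope to $w(c)$. (If $w(c)=0$, both quantities vanish.) Hence the
second play has law $\Prb^\sigma[\G,\cdot]$.

\emph{The two plays rarely differ.} They are identical if every estimate is
correct. Suppose that, among the first $N$ cards of the deck of $(q,a)$, the
frequency of each state $q'$ is at distance less than $\Delta/2$ from
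$\delta_e(q,a)(q')$. By~\eqref{eq:sep}, every candidate other than $\delta_e(q,a)$
is then at distance more than $\Delta/2$ from the frequency vector, so the
estimate is correct. By (F2), given $e$, this condition fails for a fixed
$(q,a,q')$ with probability at most $2\exp(-N\Delta^2/2)$. A union bound over the
$|Q|^2|A|$ triples completes the proof.
\end{proof}

\subsection{Algorithm solving the gap problem}

The MDP $\G$ is too large to store in polynomial space. However, counts only grow,
so it can be solved one count at a time.

Given a count $c$ and a number $r(q,a)\in[0,1]$ for each open pair, let
$\msf{H}(c,r)$ be the following MDP. Its states are those of $Q$, with their
priorities, together with a winning sink of priority $0$ and a losing sink of
priority $1$. A full pair has distribution $\hat\delta_c(q,a)$. An open pair leads
to the winning sink with probability $r(q,a)$, and to the losing sink otherwise.
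Algorithm~\ref{alg} computes $r$ recursively, keeping $p$ binary digits.

\begin{algorithm}[ht]
\caption{$\msf{Solve}(c)$, for a count $c$ with $w(c)>0$}\label{alg}
\begin{algorithmic}[1]
\For{each pair $(q,a)$ open in $c$}
\State $r(q,a)\gets\sum_{q'}\frac{w(c+t)}{w(c)}\cdot\msf{Solve}(c+t)(q')$
\Comment{$t=(q,a,q')$; skip $q'$ if $w(c+t)=0$}
\State round $r(q,a)$ down to a multiple of $2^{-p}$
\EndFor
\State \Return $\bigl(\val_q(\msf{H}(c,r))\bigr)_{q\in Q}$
\Comment{by (F1)}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:solve}
Let $h(c):=N|Q||A|-\sum_tc(t)$. For every state $(q,c)$ of $\G$,
\[
\bigl|\msf{Solve}(c)(q)-\val_{(q,c)}(\G)\bigr|\le h(c)\cdot2^{-p}.
\]
\end{lemma}

\begin{proof}
Until an open pair is played, $\G$ from $(q,c)$ and $\msf{H}(c,r)$ from $q$ behave
identically. For a strategy $\sigma$, let $x_\sigma$ be the probability of winning
without ever playing an open pair. Let $y_\sigma(s,a)$ be the probability that
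$(s,a)$ is the first open pair played. Then
\[
\val_q(\msf{H}(c,r))=F(r):=
\sup_\sigma\Bigl(x_\sigma+\sum_{(s,a)\text{ open}}y_\sigma(s,a)\,r(s,a)\Bigr).
\]
Parity objectives ignore finite prefixes. So, after the first open pair $(s,a)$ is
played in $\G$, the best continuation is an optimal strategy from the successor
state. It wins with probability
\[
r^*(s,a):=\sum_{t=(s,a,s'),\ w(c+t)>0}\frac{w(c+t)}{w(c)}\,\val_{(s',c+t)}(\G).
\]
Thus $\val_{(q,c)}(\G)=F(r^*)$.

We conclude by induction on $h(c)$. If $h(c)=0$, no pair is open and
$F(r)=F(r^*)$. Otherwise, the recursive calls err by at most $(h(c)-1)2^{-p}$ and
rounding adds at most $2^{-p}$. So $r$ and $r^*$ differ by at most $h(c)2^{-p}$ in
each entry. Since the $y_\sigma(s,a)$ sum to at most $1$, the same bound holds for
$|F(r)-F(r^*)|$.
\end{proof}

\begin{theorem}\label{thm:main}
Given an MEMDP, an initial state, a parity objective, a prior $b$ and
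$0<\gamma<1$, with $b$ and $\gamma$ in binary, one can compute a number within
$\gamma$ of $\vpr(b)$ in exponential time. If the transition probabilities are
written in unary, one can do so in polynomial space. Consequently, the gap problem
for $\vpr(b)$ is in $\msf{EXPTIME}\subseteq\msf{EXPSPACE}$, and in $\msf{PSPACE}$
for unary transition probabilities.
\end{theorem}

\begin{proof}
Let $n$ be the size of the input, and set
\[
N:=2D^4\,\bigl\lceil\log_2(4|Q|^2|A|/\gamma)\bigr\rceil,
\qquad
p:=\bigl\lceil\log_2(2N|Q||A|/\gamma)\bigr\rceil.
\]
Taking suprema over $\sigma$ in Theorem~\ref{thm:coupling} gives
$|\vpr(b)-\val_{(q_0,0)}(\G)|\le\gamma/2$. Each weight is a sum of $|E|$ products
of at most $N|Q||A|+1$ input fractions, so it is computable in time $\poly(n,N)$.

\emph{Binary probabilities.} Here $N\le2^{\poly(n)}$, so $\G$ has at most
$|Q|(N+1)^{|Q|^2|A|}\le2^{\poly(n)}$ states. We write $\G$ down and apply (F1), in
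exponential time.

\emph{Unary probabilities.} Here $D\le n$, so $N$ and $p$ are polynomial in $n$.
We output $\msf{Solve}(0)(q_0)$, which is within $\gamma/2$ of
$\val_{(q_0,0)}(\G)$ by Lemma~\ref{lem:solve}. The recursion has depth at most
$N|Q||A|$. Each level stores $c$, $r$, a partial sum and one returned vector. Every
$\msf{H}(c,r)$ has $|Q|+2$ states, and its probabilities are input probabilities
or multiples of $2^{-p}$. By (F1), it is solved in time $\poly(n)$ and its values
have size $\poly(n)$, whatever the depth. The total space is polynomial.

For the gap problem, take $\gamma:=\varepsilon/3$ and answer YES exactly when the
computed number is at least $\alpha-\varepsilon/2$.
\end{proof}

\section{Relating the two values}

This section follows the route of \cite[Theorems~7 and~10]{BR26}: express the
universal value through prior values, then search a grid of priors.

\begin{proposition}[\cite{BR26}]\label{prop:minimax}
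$\vuni=\min_{b\in\Dist(E)}\vpr(b)$.
\end{proposition}

\begin{proof}
Let $K\subseteq\R^E$ be the set of vectors $(\Prb^\sigma[\Gamma[e],W])_{e\in E}$,
as $\sigma$ ranges over all strategies. Kuhn's construction~\cite{Kuhn53} shows
that $K$ is convex. Indeed, given $\sigma_1$, $\sigma_2$ and $\lambda\in[0,1]$, put
$\pi:=\lambda\pi_{\sigma_1}+(1-\lambda)\pi_{\sigma_2}$ and
$\sigma(\rho)(a):=\pi(\rho\,a\,q')/\pi(\rho)$. This ratio does not depend on $q'$,
and we choose $\sigma(\rho)$ arbitrarily when $\pi(\rho)=0$. Then $\pi_\sigma=\pi$.
By~\eqref{eq:law}, the law of $\sigma$ in every environment is the corresponding
mixture of the laws of $\sigma_1$ and $\sigma_2$.

The set $K$ is disjoint from the open convex set
$U:=\{y\in\R^E\mid y_e>\vuni\text{ for all }e\}$. So a hyperplane separates them:
some $b\ne0$ satisfies $b\cdot x\le b\cdot y$ for all $x\in K$ and $y\in U$. As $U$
is upward closed, $b$ has no negative entry, and we may scale it to lie in
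$\Dist(E)$. Letting $y$ tend to the constant vector $\vuni$ gives
$\vpr(b)\le\vuni$. The reverse inequality holds for every prior, since a minimum
is at most an average.
\end{proof}

\begin{theorem}\label{thm:uni}
For parity objectives, the gap problem for $\vuni$ is in $\msf{EXPTIME}$, and in
$\msf{PSPACE}$ for unary transition probabilities.
\end{theorem}

\begin{proof}
Let $\gamma:=\varepsilon/5$ and $M:=\lceil|E|/\gamma\rceil$. Consider the priors
whose entries are multiples of $1/M$. There are at most $(M+1)^{|E|}$ of them, each
of polynomial size. Any prior can be turned into one of them by rounding down all
entries but one, and giving the excess to that entry. This moves a mass of at most
$\gamma$, so it changes $\vpr$ by at most $\gamma$. Run the algorithm of
Theorem~\ref{thm:main} on these priors in turn, reusing space, and keep the
smallest output. By Proposition~\ref{prop:minimax}, it is within
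$2\gamma<\varepsilon/2$ of $\vuni$. Compare it with $\alpha-\varepsilon/2$.
\end{proof}

\appendix
\section{Complements on Section~\ref{sec:quant}: concentration of beliefs}\label{app}

Nothing above depends on this appendix. It reproves \cite[Theorem~5]{BR26} with a
classical tool, the affinity of several distributions~\cite{Mat67}.

A pair $(q,a)$ is \emph{distinguishing} if the distributions $\delta_e(q,a)$ are
not all equal. The \emph{belief} after a finite run with steps $t_1,\dots,t_n$ is
the distribution on $E$ proportional to $b(e)\prod_i\delta_e(t_i)$. Note that
$D\le2^l$ when probabilities are written with $l$ bits.

\begin{proposition}
Let $0<\varepsilon<1$, $k:=|E|$ and $m:=\lceil12kD^4\ln(1/\varepsilon)\rceil$.
Consider the event that at least $m$ steps use distinguishing pairs and that every
belief along the run, including $b$, gives more than $\varepsilon$ to every
environment. For all $\sigma$ and $e$, this event has probability at most
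$\varepsilon$ in $\Gamma[e]$.
\end{proposition}

\begin{proof}
We may assume $k\ge2$. The arithmetic mean of $x_1,\dots,x_k\in[0,1]$ exceeds their
geometric mean by at least $(\sqrt{x_1}-\sqrt{x_2})^2/k\ge(x_1-x_2)^2/(4k)$. To see
this, replace both $x_1$ and $x_2$ by $\sqrt{x_1x_2}$ and apply the inequality of
the means.

Let $g(t):=\prod_{f\in E}\delta_f(t)^{1/k}$ and $\kappa:=\Delta^2/(4k)$.
By~\eqref{eq:sep} and the bound above, $\sum_{q'}g(q,a,q')\le1-\kappa$ for every
distinguishing pair. So there is an MDP $\msf{M}=(Q,A,\delta)$ with
$g\le(1-\kappa)\delta$ on distinguishing pairs and $g=\delta$ on the others.

Let $R$ be the set of finite runs that end with their $m$-th distinguishing step
and along which all beliefs exceed $\varepsilon$ in every entry. Write
$P_f(\rho):=\Prb^\sigma[\Gamma[f],\rho]$. For $\rho\in R$ and $f\in E$, the
conditions on the last and the first belief give
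\[
P_f(\rho)\ge b(f)P_f(\rho)\ge\varepsilon\sum_{f'\in E}b(f')P_{f'}(\rho)
\ge\varepsilon^2P_e(\rho).
\]
Taking the geometric mean over $f$ yields
\[
\varepsilon^2P_e(\rho)\le\pi_\sigma(\rho)\prod_ig(t_i)
\le(1-\kappa)^m\,\Prb^\sigma[\msf{M},\rho].
\]
Every run in the event has a prefix in $R$, and no element of $R$ is a prefix of
another. Summing over $R$, the event has probability at most
$\varepsilon^{-2}(1-\kappa)^m\le\varepsilon^{-2}\exp(-\kappa m)\le\varepsilon$.
\end{proof}

\end{document}
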